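\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Den}{\operatorname{Den}}
\newcommand{\Num}{\operatorname{Num}}

\begin{document}

\title{The link invariants from the Yokonuma--Hecke algebras are mutually independent}
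\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Yokonuma--Hecke algebras, classical links, Homflypt polynomial, Jones polynomial, skein theory, tangles.}
\subjclass[2020]{57K14, 57K10, 20C08}

\begin{abstract}
The Yokonuma--Hecke algebras yield two sequences of invariants of classical links, $\Theta_d$ and $\Delta_d$, both starting at $d=1$ with the Homflypt polynomial. Chlouveraki, Juyumaya, Karvounis and Lambropoulou showed that each $\Theta_d$ with $d\geq2$ distinguishes some Homflypt-equivalent links. We determine exactly which of these invariants can agree on a pair of links. A set $S$ of positive integers is the set of all $d$ for which $\Theta_d$ agrees on some pair of $n$-component links if and only if $S$ contains every positive integer or has at most $n-1$ elements. In particular, any two of the $\Theta_d$ are incomparable, already on $2$-component links, and no finite collection of them determines another one. We also show that the only implication between the two sequences comes from $\Theta_1=\Delta_1$. The proofs rest on a realization theorem: up to a common non-zero factor, the differences between the values of the $3$-variable invariant $\Theta$ on finitely many $n$-component links can be prescribed arbitrarily.
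\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

V.~F.~R.~Jones obtained the Homflypt polynomial $P$ from a Markov trace on the Iwahori--Hecke algebras of type $A$ \cite{jo}. These algebras are the case $d=1$ of the Yokonuma--Hecke algebras, which depend on an integer $d\in\N=\{1,2,\ldots\}$ and carry a Markov trace discovered by J.~Juyumaya \cite{ju}. From this trace J.~Juyumaya and S.~Lambropoulou derived invariants $\Delta_d$ of oriented classical links \cite{jula}. A second choice of braiding generators leads to a second sequence of invariants $\Theta_d$ \cite{cjkl}. One has $\Theta_1=\Delta_1=P$.

For an invariant $I$, two links are called \emph{$I$-equivalent} if $I$ takes the same value on them. The main theorem of M.~Chlouveraki, J.~Juyumaya, K.~Karvounis and S.~Lambropoulou \cite[Theorem~7.3]{cjkl} provides $P$-equivalent $3$-component links which are not $\Theta_d$-equivalent for any $d\geq2$. The same paper assembles the $\Theta_d$ into a $3$-variable invariant $\Theta(q,\lambda,E)$, which gives $\Theta_d$ at $E=1/d$. It also proves that a $P$-equivalent pair of $2$-component links is distinguished either by all the $\Theta_d$ with $d\geq2$ or by none of them \cite[Theorem~7.1]{cjkl}. Three questions are then raised in \cite[\S 9.1]{cjkl}. Does the last statement extend to links with more components? Are $\Theta_d$-equivalent links necessarily $P$-equivalent? How are the $\Theta_d$ related to the $\Delta_d$?

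The invariants themselves are by now well understood. W.~B.~R.~Lickorish \cite[Appendix~B]{cjkl} and, independently, L.~Poulain d'Andecy and E.~Wagner \cite{pawa}, building on \cite{japa,pa}, expressed them through linking numbers and Homflypt polynomials of sublinks. Recently, C.~Galindo and L.~Rodr\'iguez Sierra obtained state sums of this kind from charge-conserving Yang--Baxter operators \cite{garo}. Such formulas do not tell us which cancellations take place on actual links, and the comparisons known to us rest on particular examples. Thus, there are $P$-equivalent links distinguished by the $\Delta_d$ with $d\geq 2$, some of which are $\Theta$-equivalent \cite{ai,aiju,ju2}, and the specializations $\theta_d$ of $\Theta_d$ at $\sqrt\lambda=q^2$ distinguish links with the same Jones polynomial \cite{gola}.

In this paper we solve the comparison problem completely. For two links $L$ and $L'$, set
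$$
S_\Theta(L,L'):=\{d\in\N \mid \Theta_d(L)=\Theta_d(L')\},
$$
and define $S_\Delta(L,L')$ and $S_\theta(L,L')$ in the same way. In this notation, the main theorem of \cite{cjkl} says that the set $\{1\}$ occurs as $S_\Theta(L,L')$. Our main result lists all the sets that occur, for each number of components.

\begin{introthm}\label{main}
Let $n\in\N$ and $S\subseteq\N$. There exist $n$-component links $L,L'$ with $S_\Theta(L,L')=S$ if and only if
$$
S=\N\qquad\text{or}\qquad |S|\leq n-1.
$$
The same holds for $S_\Delta$ and for $S_\theta$, and one pair of links can be chosen for all three.
\end{introthm}

The case $S=\{d\}$ with $d\geq2$ shows that $\Theta_d$-equivalence does not imply $P$-equivalence, even for $2$-component links. The case $S=\{1,d\}$ shows that \cite[Theorem~7.1]{cjkl} fails for every number of components greater than two. Moreover, $\Theta$ is strictly stronger than any finite collection of the $\Theta_d$. Theorem~\ref{main} also shows that \cite[Proposition~8.9]{cjkl} needs to be corrected, see Remark~\ref{correction}.

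The answer to the third question is that the two sequences are as independent of each other as they can be.

\begin{introthm}\label{joint}
Let $S,S'\subseteq\N$. There exist links $L,L'$ with $S_\Theta(L,L')=S$ and $S_\Delta(L,L')=S'$ if and only if each of $S,S'$ is finite or equal to $\N$, and $1$ belongs to both of them or to neither.
\end{introthm}

Theorem~\ref{main} is a consequence of a much more precise statement. Set $x:=E^{-1}$ and $R:=\Z[\lambda^{\pm1},(q-q^{-1})^2]$. Up to a factor which depends only on $n$, the value of $\Theta$ on an $n$-component link is a polynomial in $R[x]$ of degree at most $n-1$. We prove that every finite configuration of such polynomials occurs, up to translation and scaling.

\begin{introthm}\label{realization}
Let $n\in\N$ and let $p_1,\ldots,p_N\in R[x]$ have degree at most $n-1$. There exist $n$-component links $L_1,\ldots,L_N$, with all linking numbers zero, and a non-zero $F\in\Q(q,\sqrt\lambda)$ such that
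$$
\Theta(L_k)-\Theta(L_l)=F\cdot(p_k-p_l)\qquad\text{for all }k,l.
$$
Moreover, $F$ is defined and non-zero at $\sqrt\lambda=q^2$.
\end{introthm}

The difficulty is that we need exact linear relations, with prescribed coefficients, between Homflypt polynomials, while no description of the set of Homflypt polynomials is available. We attach to certain $2$-string tangles a rational function, the \emph{slope}, and we compute with slopes by combining tangles. A construction based on the Borromean rings multiplies two slopes, up to a constant. We have no construction that adds two slopes. As a substitute, we show that the partial products of several sequences of slopes can be prescribed up to a scaling and up to error terms \emph{common to all the sequences} (Proposition~\ref{key}). Horner's rule then assembles a polynomial in $x$, using one closed component for each power of $x$, and the error terms cancel when two links are compared.

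Several ingredients come from earlier work. The linear skein theory of tangles is that of Conway and of Lickorish and Millett \cite{limi}; it was used to produce coincidences between link polynomials in \cite{ka,ekt,elfr}, among others, and the planar calculus for antiparallel twists can be found in \cite{alm}. Two of our three operations are the parallel and series compositions with which edge weights are simulated in the study of the Tutte polynomial \cite{goje}. The third adapts the Brunnian construction of strongly $n$-trivial knots \cite{holu,aska}.

\smallbreak
We begin, in Section~\ref{s:invariants}, with a closed formula which covers both $\Theta_d$ and $\Delta_d$. In Section~\ref{s:tangles} we introduce the operations on tangles and compute their effect on slopes. Section~\ref{s:slopes} is purely algebraic and leads to Proposition~\ref{key}. The links are constructed in Section~\ref{s:realization}, where Theorem~\ref{realization} is proved. Theorems~\ref{main} and~\ref{joint} are deduced in Section~\ref{s:comparison}, and Section~\ref{s:further} lists some questions that remain open.

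\section{The invariants $\Theta_d$ and $\Delta_d$}\label{s:invariants}

In this section we fix our notation and recall how the invariants are expressed through the Homflypt polynomial. All links are oriented.

\subsection{The Homflypt polynomial}
Let $q$ and $a=\sqrt\lambda$ be indeterminates. Throughout the paper we set
$$
\zeta:=q-q^{-1},\qquad \mu:=\frac{a^{-1}-a}{\zeta},\qquad \kappa:=\mu^{-2}-1,\qquad h_j:=1-\lambda^j\ \ (j\in\Z),\qquad h:=h_1.
$$
Note that
\begin{equation}\label{zeta}
a\zeta=h/\mu\qquad\text{and}\qquad \lambda\zeta^2=h^2(1+\kappa).
\end{equation}
The polynomial $P$ takes the value $1$ on the unknot and satisfies $a^{-1}P(L_+)-aP(L_-)=\zeta P(L_0)$, that is,
\begin{equation}\label{skein}
P(L_+)=\lambda P(L_-)+\mu^{-1}h\,P(L_0).
\end{equation}
Its value on the $n$-component unlink is $\mu^{n-1}$, and $(a\zeta)^{n-1}P(L)\in R$ for every $n$-component link $L$ \cite{limi}. The substitution $a=q^2$ gives the Jones polynomial.

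\subsection{The invariants from the Yokonuma--Hecke algebras}
We follow \cite[\S\S 1--4]{cjkl}. The algebra ${\rm Y}_{d,r}(q)$ is the quotient of the group algebra of $(\Z/d\Z)^r\rtimes B_r$, with framing generators $t_j$ and braiding generators $g_i$, by the relations
$$
g_i-g_i^{-1}=\zeta e_i,\qquad\text{where}\quad e_i=\frac1d\sum_{s=0}^{d-1}t_i^st_{i+1}^{-s}.
$$
Let $z=\zeta/(dh)$. The tower of these algebras carries a trace with $\tr(1)=1$ such that, for $b\in{\rm Y}_{d,r}(q)$ and $0<s<d$,
$$
\tr(bg_r)=\tr(be_rg_r)=z\tr(b),\qquad \tr(bg_r^{-1})=\lambda z\tr(b),\qquad \tr(bt_{r+1}^s)=0.
$$
Define two representations of $B_r$ by
$$
\rho(\sigma_i)=ag_i,\qquad \widetilde\rho(\sigma_i)=a\bigl(e_i+q^{-1}(1-e_i)\bigr)g_i.
$$
Since $1/(az)=d\mu$, the invariants of the closure of $\alpha\in B_r$ are
$$
\Theta_d(\widehat\alpha)=(d\mu)^{r-1}\tr\rho(\alpha),\qquad
\Delta_d(\widehat\alpha)=(d\mu)^{r-1}\tr\widetilde\rho(\alpha).
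$$
Here the variables of $\Delta_d$ in \cite{cjkl} have been written as $u=q^2$ and $\widetilde z=qz$. Then $\widetilde\lambda=\lambda/q^2$, and $\widetilde\rho(\sigma_i)$ is the generator $\widetilde g_i$ of \cite{cjkl} multiplied by $\widetilde\lambda^{1/2}$.

\subsection{A closed formula}
Let $\pi$ be a partition of the set of components of a link $L$ into $|\pi|$ blocks. Let $P(\pi L)$ be the product of the Homflypt polynomials of the corresponding sublinks, and let $\nu(\pi)$ be the sum of the linking numbers of the pairs of components lying in different blocks. For indeterminates $x$ and $y$, set
\begin{equation}\label{Psi}
\Psi(L):=\sum_\pi \mu^{|\pi|-1}(x-1)(x-2)\cdots(x-|\pi|+1)\,(\lambda y)^{\nu(\pi)}P(\pi L).
\end{equation}
Lickorish's formula \cite[Theorem~B.1]{cjkl} states that $\Theta$ is the value of $\Psi$ at $(x,y)=(E^{-1},1)$. The next proposition is known in substance from \cite{pa,pawa}. We include the argument in order to fix the normalizations.

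\begin{prop}\label{closed}
The value of $\Psi$ at $(x,y)=(d,1)$ is $\Theta_d$, and its value at $(x,y)=(d,q^{-2})$ is $\Delta_d$.
\end{prop}

\begin{proof}
For $\chi\in(\Z/d\Z)^r$, let $1_\chi$ be the primitive idempotent of the group algebra of $(\Z/d\Z)^r$ on which $t_j$ acts by $\exp(2\pi\sqrt{-1}\chi_j/d)$. Conjugation by $g_i$ exchanges $\chi_i$ and $\chi_{i+1}$. The element $e_i1_\chi$ equals $1_\chi$ if $\chi_i=\chi_{i+1}$ and $0$ otherwise, and $\tr(1_\chi)=d^{-r}$. Set
$$
f(\alpha,\chi):=(d\mu)^{r-1}\tr\bigl(1_\chi\,\rho(\alpha)\bigr).
$$
By the trace property, $f(\alpha,\chi)=0$ unless $\chi$ defines a colouring of the components of $\widehat\alpha$, and $f$ is invariant under conjugation of coloured braids. It is also invariant under stabilization. Indeed, only one colour of the new strand contributes, so we may sum over its colours and apply the rules for $\tr(bg_r^{\pm1})$. By the Markov theorem, $f$ is an invariant of coloured links.

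By the quadratic relation, $f$ satisfies \eqref{skein} at crossings of strands of the same colour, and $f(L_+)=\lambda f(L_-)$ at the other crossings. Its value on any coloured $r$-component unlink is $\mu^{r-1}/d$. These properties determine $f$, by the usual induction on diagrams. They are shared by $d^{-1}\mu^{|\pi|-1}\lambda^{\nu(\pi)}P(\pi L)$, where $\pi$ is the partition into colour classes, so the two functions are equal.

Each $\pi$ comes from $d(d-1)\cdots(d-|\pi|+1)$ colourings, and summing over $\chi$ gives the first claim. Replacing $\rho$ by $\widetilde\rho$ multiplies $f(\alpha,\chi)$ by $q^{\mp1}$ for each crossing of sign $\pm1$ between different colours, hence by $q^{-2\nu(\pi)}$ in all. This gives the second claim.
\end{proof}

For an $n$-component link, $\Psi(L)$ has degree at most $n-1$ in $x$. We obtain at once the necessary conditions in Theorems~\ref{main} and~\ref{joint}.

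\begin{cor}\label{necessary}
If $L$ and $L'$ have at most $n$ components, then each of the sets $S_\Theta(L,L')$, $S_\Delta(L,L')$ and $S_\theta(L,L')$ is equal to $\N$ or has at most $n-1$ elements. Moreover, $1\in S_\Theta(L,L')$ if and only if $1\in S_\Delta(L,L')$.
\end{cor}

\subsection{The coefficient ring}
We shall divide by many rational functions, and we must make sure that they survive all the substitutions of interest. We call \emph{specializations} the substitutions
$$
(a,x,y)=(q^2,d,1)\qquad\text{and}\qquad(a,x,y)=(q^2,d,q^{-2}),\qquad d\in\N.
$$
Let $\cO\subset\Q(q,a,x,y)$ be the ring of fractions of polynomials whose denominator is killed by no specialization. Each specialization defines a homomorphism $\cO\to\Q(q)$, and an element of $\cO$ is a unit if and only if all its specializations are non-zero. From now on, \emph{unit} means unit of $\cO$.

By the \emph{values at $q=1$} of an element of $\cO$ we mean the values at $q=1$ of its specializations, when these have no pole there. For $\lambda$, $\mu$ and $\kappa$ they are $1$, $-2$ and $-3/4$ respectively, so these three elements are units. So are $x$, $\zeta$ and $h_j$ for $j\neq0$.

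\section{Three operations on tangles}\label{s:tangles}

In this section we define the tangles from which our links will be built, and we reduce the computation of $\Psi$ on their closures to three formulas.

\subsection{The skein space}
A \emph{tangle} consists of two oriented arcs, and possibly some oriented closed components, in a ball. We draw it in a square, with the arcs entering at the corners NW and SE and leaving at NE and SW. There are two tangles without crossings or closed components: $\sH$, with horizontal arcs, and $\sV$, with vertical arcs. The closure $\Den(T)$ joins SW to NW and NE to SE, while the closure $\Num(T)$ joins NE to NW and SW to SE.

The \emph{skein space} is the $\Q(q,a,x,y)$-vector space generated by the tangles, modulo isotopy and the relation \eqref{skein}. We write $[T]$ for the class of $T$, omitting the brackets for $\sH$ and $\sV$. This space is spanned by $\sH$ and $\sV$ \cite{limi}. The linear forms $\phi:=P\circ\Den$ and $\psi:=P\circ\Num$ satisfy
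$$
\phi(\sH)=\psi(\sV)=1,\qquad \phi(\sV)=\psi(\sH)=\mu,
$$
so $\sH,\sV$ is a basis, and a vector is determined by its images under $\phi$ and $\psi$. Set
$$
v:=\mu^{-1}\sV-\sH.
$$
For every scalar $u$ we have
\begin{equation}\label{closures}
\phi(\sH+uv)=1,\qquad \psi(\sH+uv)=\mu(1+\kappa u).
\end{equation}
Inserting two tangles into a fixed diagram with two holes induces a bilinear operation on the skein space. All the operations below are of this kind.

\subsection{Parallel and series composition}
Let $T\oplus W$ be the tangle obtained by placing $T$ to the left of $W$, and let $T/W$ be obtained by placing $T$ above $W$. Let $W^{\rm r}$ be the image of $W$ under the rotation of the ball by $180^\circ$ about the NW--SE diagonal. This rotation respects our orientation convention and the skein relation, and it exchanges $\sH$ and $\sV$. We set $T\circ W:=T/W^{\rm r}$.

\begin{lemma}\label{planar}
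For all scalars $u,w$ we have
\begin{align}
(\sH+uv)\oplus(\sH+wv)&=\sH+(u+w-uw)\,v,\label{par}\\
(\sH+uv)/(\sH+wv)&=\mu\bigl(1+\kappa(u+w-uw)\bigr)\sH+\mu^{-1}uw\,v,\label{stack}\\
(\sH+uv)\circ(\sH+wv)&=(1+\kappa uw)\,\sH+u(1-w)\,v.\label{ser}
\end{align}
\end{lemma}

\begin{proof}
The identity for $\oplus$ is $\sH$, and $\sV\oplus\sV=\mu\sV$. Hence $v\oplus v=-v$, which gives \eqref{par}. The identity for $/$ is $\sV$, and $\sH/\sH=\mu\sH$. Hence $\sH/v=v/\sH=\mu\kappa\sH$ and $v/v=\mu^{-1}v-\mu\kappa\sH$, which gives \eqref{stack}. The same rules and $(\sH+wv)^{\rm r}=(1-w)\sV+\mu^{-1}w\sH$ give \eqref{ser}.
\end{proof}

For $j\in\Z$, let $C_j$ be obtained by twisting the two arcs of $\sH$ around each other, with $2|j|$ crossings whose sign is that of $j$. Thus $C_0=\sH$. The skein relation gives $[C_{\pm1}]=\lambda^{\pm1}\sH+\mu^{-1}h_{\pm1}\sV$, and then \eqref{par} gives
\begin{equation}\label{twist}
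[C_j]=\sH+h_jv\qquad(j\in\Z).
\end{equation}

\subsection{The Borromean product}\label{borromean}
Draw on the $2$-sphere the standard alternating diagram of the Borromean rings, with three circles and six crossings. Its outer region is a triangle, with one side on each circle. Thicken the circles to thin annuli $A_1,A_2,A_3$ lying flat along the diagram. Place a disc in the outer region, and join it to the outer edges of the three annuli by three disjoint flat strips inside that region. We obtain a surface $\Sigma$, oriented by its projection to the sphere. Its boundary $B$ is a $4$-component link. It consists of the three inner edges of the annuli and of one more curve $K$.

For $i=1,2,3$, choose a small square $Q_i$, away from the crossings and the strips, which $A_i$ traverses as a vertical band. In $Q_i$ the link $B$ appears as the tangle $\sV$. Let $B(T_1,T_2,T_3)$ be the link obtained by replacing these three copies of $\sV$ by tangles $T_1,T_2,T_3$.

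\begin{defn}
The \emph{Borromean product} $T\star W$ is the tangle obtained by inserting $T$ in $Q_1$ and $W$ in $Q_2$, and removing from $S^3$ the ball corresponding to $Q_3$. The remaining ball is identified with the standard one, preserving orientations, in such a way that
$$
\Den(T\star W)=B(T,W,\sH),\qquad \Num(T\star W)=B(T,W,\sV).
$$
\end{defn}

Such an identification exists: view the complement of $Q_3$ in the $2$-sphere as a square with an entering arc at NW, and apply the rotation $\rm r$ if the two closures come out interchanged. We define a constant $c\in\Q(q,a)$ by
$$
P(B)=\mu^3(1+\kappa c).
$$

\begin{prop}\label{product}
For all scalars $u,w$ we have
\begin{equation}\label{star}
(\sH+uv)\star(\sH+wv)=\sH+cuw\,v.
\end{equation}
\end{prop}

\begin{proof}
Let $T_1,T_2,T_3\in\{\sH,\sV\}$, not all equal to $\sV$. Then $B(T_1,T_2,T_3)$ bounds the surface obtained from $\Sigma$ by cutting across each $A_i$ with $T_i=\sH$. A cut annulus can be shrunk along itself and along its strip into the disc. At most two annuli remain. If there are two, one of them lies above the other, and they can be pulled apart without meeting the disc or the strips. The surface is now embedded in the $2$-sphere, so its boundary is an unlink, with one more component than there are remaining annuli. Therefore
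$$
P\bigl(B(T_1,T_2,T_3)\bigr)=\phi(T_1)\phi(T_2)\phi(T_3).
$$
For $T_1=T_2=T_3=\sV$, the left-hand side exceeds the right-hand side by $\mu^3\kappa c$.

Let $Z$ be the left-hand side of \eqref{star}. The coefficient of $\sV$ in $\sH+uv$ is $u/\mu$, so multilinearity gives $\phi(Z)=1$ and $\psi(Z)=\mu+\mu^3\kappa c\,uw/\mu^2=\mu(1+\kappa cuw)$. We conclude by \eqref{closures}.
\end{proof}

The value of $c$ will play no role, but we must know that it is a unit. For this we use the following known fact (cf.~\cite{mu}).

\begin{lemma}\label{second order}
Let $a=q^2$, and let $L=K_1\cup\cdots\cup K_n$ be a link with all linking numbers zero. Then
$$
\mu^{1-n}P(L)\equiv P(K_1)\cdots P(K_n)\pmod{h^3}
$$
in the local ring of $\Q(q)$ at $q=1$, whose maximal ideal is generated by $h=1-q^4$.
\end{lemma}

\begin{proof}
For any link $M$ with $r$ components, set $J(M)=\mu^{1-r}P(M)$, and let $\lk(M)$ be the sum of its linking numbers. We have $J=1$ on unlinks. By \eqref{skein},
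$$
J(M_+)-J(M_-)=\begin{cases}h\bigl(J(M_0)-J(M_-)\bigr)&\text{at a self-crossing of a component,}\\
h\bigl(\mu^{-2}J(M_0)-J(M_-)\bigr)&\text{at a crossing of two components.}\end{cases}
$$
This gives first $J\equiv1\pmod h$, and then $J(M)\equiv1+\kappa h\lk(M)\pmod{h^2}$. At a crossing of two components, $\lk(M_0)$ is the sum of the linking numbers of all the other pairs of components of $M_-$. So, at a crossing of two given components, $J(M_+)-J(M_-)$ depends modulo $h^3$ only on the linking numbers of $M_-$.

Now, for one pair $i<j$ at a time, change crossings of $L$ so that $K_i$ lies above $K_j$. The linking number of this pair starts and ends at $0$, and the others remain $0$. Each step from $l$ to $l+1$ is thus matched by a step from $l+1$ to $l$, and $J$ is unchanged modulo $h^3$. At the end we have the split union of the $K_i$.
\end{proof}

\begin{prop}\label{c unit}
The constant $c$ is a unit, and its specialization has no pole at $q=1$.
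\end{prop}

\begin{proof}
All linking numbers of $B$ vanish, and its components other than $K$ are unknots. A diagram of $K$ is obtained from the Borromean diagram by cutting each side of the outer triangle in the middle, and joining the two halves adjacent to each of its vertices. The three outer crossings become kinks. When these are removed, what is left is the central triangle of the diagram with each side doubled. The sides of that triangle run from an overcrossing to an undercrossing, so this is the alternating diagram of a trefoil. Hence $P(K)=1+\kappa h_{\pm1}^2$, the sign depending on the handedness. By Lemma~\ref{second order}, at $a=q^2$ we have $c\equiv h_{\pm1}^2\not\equiv0\pmod{h^3}$.
\end{proof}

\subsection{Tangles with rings}
Set
$$
O_0:=C_1/C_{-1},\qquad O_2:=C_1/C_1.
$$
The tangle $O_l$ has one closed component, which we call a \emph{ring}. It is unknotted, its total linking number with the two arcs is $l$, and deleting it leaves $\sH$.

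\begin{defn}
Let $\cT_0$ be the smallest family of tangles which contains all the $C_j$ and is closed under $\oplus$, $\circ$ and $\star$. Let $\cT_1$ be the smallest such family which also contains $O_0$ and $O_2$.
\end{defn}

The links $\Den(\sH\oplus\sH)$, $\Den(\sH\circ\sH)$ and $\Den(\sH\star\sH)$ are unknots. So, if the arcs of $T$ and $W$ join the corners as in $\sH$, then the three operations preserve this property and create no closed component. It follows that, for $T\in\cT_1$, the link $\Den(T)$ consists of one \emph{main component} and of one ring for each copy of $O_0$ or $O_2$ used in building $T$. The rings lie in disjoint balls, so they form an unlink. A ring $o$ coming from $O_l$ has linking number $l(o)=l$ with the main component. We set
$$
\langle T\rangle:=\sum_A\ \prod_{o\in A}\Bigl(\mu(x-1)(\lambda y)^{l(o)}\Bigr)\,[T\setminus A],
$$
where $A$ runs over all sets of rings of $T$. By bilinearity, $T\mapsto\langle T\rangle$ respects $\oplus$, $\circ$ and $\star$.

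\begin{lemma}\label{Psi den}
For $T\in\cT_1$ we have $\Psi(\Den(T))=\phi(\langle T\rangle)$.
\end{lemma}

\begin{proof}
Group the partitions $\pi$ in \eqref{Psi} according to the set $A$ of rings outside the block of the main component. Then $\nu(\pi)=\sum_{o\in A}l(o)$. If $\pi$ divides $A$ into $j$ blocks, its term is
$$
\mu^j(x-1)\cdots(x-j)\,(\lambda y)^{\nu(\pi)}\,\mu^{|A|-j}\,P\bigl(\Den(T\setminus A)\bigr).
$$
The sum of $(x-1)\cdots(x-j)$ over all partitions of $A$ is $(x-1)^{|A|}$, as one sees by counting the maps from $A$ to a set with $x-1$ elements according to their fibres.
\end{proof}

If $\langle T\rangle=\omega\cdot(\sH+uv)$, we call $\omega=\omega(T)$ the \emph{weight} of $T$ and $u$ the \emph{slope} of $T$. By \eqref{twist}, the tangle $C_j$ has weight $1$ and slope $h_j$. By \eqref{stack} and \eqref{zeta},
$$
\langle O_0\rangle=\mu\,(x\sH-\zeta^2v),\qquad
\langle O_2\rangle=\mu\Bigl(\bigl(1+\kappa h_2+\lambda^2y^2(x-1)\bigr)\sH+\lambda\zeta^2v\Bigr).
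$$
So the slopes of $O_0$ and $O_2$ are
\begin{equation}\label{xi}
\xi_0=-\frac{\zeta^2}{x},\qquad \xi_2=\frac{\lambda\zeta^2}{1+\kappa h_2+\lambda^2y^2(x-1)}.
\end{equation}
The values at $q=1$ of both denominators are positive integers. Hence $\xi_0$, $\xi_2$ and the weights of $O_0$, $O_2$ are units.

The next proposition contains everything that we shall use about tangles. We denote the operations on slopes by the same symbols as the operations on tangles.

\begin{prop}\label{rules}
Every $T\in\cT_1$ has a weight, which is a unit and is equal to $\Psi(\Den(T))$, and a slope, which lies in $\cO$ and whose values at $q=1$ are $0$. If $T\in\cT_0$, both lie in $\Q(q,a)$. If $T$ and $W$ have slopes $u$ and $w$, then the weights and slopes of their products are as follows:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|l|}
\hline
\text{tangle}&\text{weight}&\text{slope}\\\hline
T\oplus W&\omega(T)\omega(W)&u\oplus w=u+w-uw\\\hline
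T\circ W&\omega(T)\omega(W)(1+\kappa uw)&u\circ w=u(1-w)/(1+\kappa uw)\\\hline
T\star W&\omega(T)\omega(W)&u\star w=cuw\\\hline
\end{array}
$$
\end{prop}

\begin{proof}
We argue by induction on the construction of the tangle, using \eqref{par}, \eqref{ser}, \eqref{star} and Proposition~\ref{c unit}. The element $1+\kappa uw$ is a unit because its values at $q=1$ are $1$. The weight equals $\Psi(\Den(T))$ by Lemma~\ref{Psi den} and \eqref{closures}.
\end{proof}

\section{The arithmetic of slopes}\label{s:slopes}

In this section $\cT$ denotes either $\cT_0$ or $\cT_1$. Let $\cU$ be the set of slopes of the tangles in $\cT$, and let $\cU^*$ be the set of units in $\cU$. The set $\cU$ contains all the $h_j$ and is closed under $\oplus$, $\circ$ and $\star$. For $u,w\in\cU$, the elements $1-w$ and $1+\kappa uw$ are units. So $\cU^*$ is closed under $\circ$ and $\star$. We shall often use the identity
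$$
h\oplus u=h+\lambda u.
$$

\subsection{The group of ratios}
Set
$$
\cE:=c\,\cU^*,\qquad \Gamma:=\{u/w\mid u,w\in\cU^*\}.
$$
Since $cu\cdot cw=c\,(u\star w)$, the set $\cE$ is closed under multiplication. The elements of $\Gamma$ are the quotients of two elements of $\cE$, so $\Gamma$ is a group of units. It turns out to be large.

\begin{lemma}\label{Gamma}
The group $\Gamma$ contains $\lambda$, $-1$, $c$ and $\kappa$. It also contains $u$, $1-u$ and $1+\kappa uw$ for all $u,w\in\cU^*$.
\end{lemma}

\begin{proof}
Let $u,w\in\cU^*$. Then $\Gamma$ contains
$$
\frac{u\circ w}{u}=\frac{1-w}{1+\kappa uw}\qquad\text{and}\qquad\frac{w\circ u}{w}=\frac{1-u}{1+\kappa uw},
$$
hence also $(1-u)/(1-w)$. The choice $u=h_2$, $w=h$ gives $\lambda\in\Gamma$. The choice $w=h$ then gives $1-u\in\Gamma$ for every $u\in\cU^*$, and it follows that $1+\kappa uw\in\Gamma$. Since $h/h_{-1}=-\lambda$, we have $-1\in\Gamma$.

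By the last statement, there is an element $u_0$ such that $u_0$ and $-u_0$ both lie in $\cU^*$. Then $u_0\oplus(-u_0)=u_0^2$ lies in $\cU^*$, so $u_0=u_0^2/u_0\in\Gamma$. Therefore $\cU^*\subseteq u_0\Gamma=\Gamma$, and $c=(h\star h)/h^2\in\Gamma$.

It remains to treat $\kappa$. Set $\tau:=\kappa hh_2$ and
$$
u_1:=h\circ h_{-2}=\frac{h}{\lambda^2-\tau},\qquad
u_2:=h_2\circ h_{-1}=\frac{h_2}{\lambda-\tau},\qquad
u_3:=h\oplus u_1=(\lambda^2+\lambda-\tau)\,u_1.
$$
All three lie in $\cU^*$, because the value of $\lambda^2+\lambda-\tau$ at $q=1$ is $2$. Using $h_2=(1+\lambda)h$, we find
$$
u_2-u_3=\frac{h\tau(\lambda^2+\lambda-1-\tau)}{(\lambda^2-\tau)(\lambda-\tau)}=\kappa h^2(1-u_1)u_2.
$$
Now consider the slope $u_4:=(u_3\circ h)\oplus h_{-2}=\lambda^{-2}(u_3\circ h-h_2)$. Since $u_2\circ h=h_2$, we have
$$
u_4=\frac{u_3-u_2}{\lambda(1+\kappa hu_2)(1+\kappa hu_3)}
=\kappa\cdot\frac{-h^2(1-u_1)u_2}{\lambda(1+\kappa hu_2)(1+\kappa hu_3)}.
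$$
The last fraction lies in $\Gamma$ by what we have already proved. As $\kappa$ is a unit, $u_4\in\cU^*\subseteq\Gamma$. Hence $\kappa\in\Gamma$.
\end{proof}

\subsection{Small elements}
\begin{defn}
We say that a statement holds \emph{for all small $t$} if there is $\gamma\in\Gamma$ such that it holds for all $t\in\gamma\cE$.
\end{defn}

The sets $\gamma\cE$ are non-empty subsets of $\Gamma$. The terminology is justified by the next lemma, which we shall use repeatedly.

\begin{lemma}\label{small}
Let $\gamma\in\Gamma$.
\begin{enumerate}[(a)]
\item If each of finitely many statements holds for all small $t$, then so does their conjunction.
\item If a statement about $t$ holds for all small $t$, then the same statement about $\gamma t$ holds for all small $t$.
\item For all small $t$ we have $\gamma t\in\cE$, \ $\gamma t\in\cU^*$ and $\gamma+t\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
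Given $\gamma_1,\gamma_2\in\Gamma$, there are $\varepsilon_1,\varepsilon_2\in\cE$ with $\gamma_1\varepsilon_1=\gamma_2\varepsilon_2$. Then $\gamma_1\varepsilon_1\cE\subseteq\gamma_1\cE\cap\gamma_2\cE$, which proves (a). Statement (b) is clear. The first two assertions of (c) follow from (b), since $\cU^*=c^{-1}\cE$ and $c\in\Gamma$. For the third, $u=-t/\gamma$ lies in $\cU^*$ for all small $t$, and then $\gamma+t=\gamma(1-u)\in\Gamma$.
\end{proof}

\subsection{Attainable pairs}
\begin{defn}
A pair $(\alpha,\beta)\in\Gamma\times\Gamma$ is \emph{attainable} if
$$
\frac{\alpha+\beta t}{1+t}\in\cE\qquad\text{for all small }t.
$$
\end{defn}

By Lemma~\ref{small}(c), this fraction is a unit for all small $t$. So it is enough to check that it lies in $c\,\cU$.

\begin{lemma}\label{pairs}
If $(\alpha,\beta)$ and $(\alpha',\beta')$ are attainable, then so is $(\alpha\alpha',\beta\beta')$. For all $\varepsilon\in\cE$ and $s\in\cU^*$, the pairs
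$$
(\varepsilon,\varepsilon),\qquad \Bigl(\varepsilon,\,-\frac c\kappa\Bigr),\qquad
\Bigl(\frac{ch(1-s)}{1+\kappa hs},\ \frac{c(1-s)}{\kappa s}\Bigr)
$$
are attainable.
\end{lemma}

\begin{proof}
With $t'=\beta t/\alpha$, we have
$$
\frac{\alpha+\beta t}{1+t}\cdot\frac{\alpha'+\beta't'}{1+t'}=\frac{\alpha\alpha'+\beta\beta't}{1+t},
$$
and both factors lie in $\cE$ for all small $t$. This proves the first claim.

The entries of the three pairs lie in $\Gamma$ by Lemma~\ref{Gamma}. The first pair is obviously attainable. For the second, set $u=\varepsilon/c\in\cU^*$ and $w=t/(\kappa u)$. Then $w\in\cU^*$ for all small $t$, and
$$
c\,(u\circ w)=\frac{cu(1-w)}{1+\kappa uw}=\frac{\varepsilon-(c/\kappa)\,t}{1+t}.
$$
For the third, set $w=(1+\kappa hs)\,t/(\kappa\lambda s)$, which lies in $\cU^*$ for all small $t$, and $u=h\oplus w=h+\lambda w$. Then $1+\kappa us=(1+\kappa hs)(1+t)$, and so
\[
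c\,(u\circ s)=\frac{c(1-s)(h+\lambda w)}{(1+\kappa hs)(1+t)}
=\frac1{1+t}\left(\frac{ch(1-s)}{1+\kappa hs}+\frac{c(1-s)}{\kappa s}\,t\right).\qedhere
\]
\end{proof}

We can now prescribe the second entry of an attainable pair up to a small error. Note the order of the quantifiers.

\begin{lemma}\label{approx}
Let $\gamma\in\Gamma$. For all small $s$ the following holds: for all small $\alpha$, the pair $(\alpha,\gamma+s)$ is attainable.
\end{lemma}

\begin{proof}
For all small $s$ we have $s\in\cU^*$ and $\varepsilon:=-\gamma\kappa^2s/c^2\in\cE$. Fix such an $s$, and let $\alpha_s$ be the first entry of the third pair in Lemma~\ref{pairs}. For every $\varepsilon'\in\cE$, the componentwise product
$$
(\varepsilon,\varepsilon)\cdot\Bigl(\varepsilon',-\frac c\kappa\Bigr)\cdot\Bigl(\alpha_s,\frac{c(1-s)}{\kappa s}\Bigr)
=\bigl(\alpha_s\varepsilon\varepsilon',\ \gamma(1-s)\bigr)
$$
is attainable. So $(\alpha,\gamma(1-s))$ is attainable for all $\alpha\in\alpha_s\varepsilon\cE$. It remains to replace $s$ by $-s/\gamma$, which is allowed by Lemma~\ref{small}(b).
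\end{proof}

\subsection{Prescribing partial products}
The following is the main result of this section. Its point is that the terms $b_i$ do not depend on $k$.

\begin{prop}\label{key}
Let $\gamma_{ik}\in\Gamma$ be given, for $0\leq i\leq M$ and $1\leq k\leq N$. There exist $t\in\Gamma$, $b_i\in\cO$ and $\varepsilon_{ik}\in\cE$ such that
$$
\varepsilon_{0k}\,\varepsilon_{1k}\cdots\varepsilon_{ik}=b_i+t\gamma_{ik}\qquad\text{for all }i,k.
$$
\end{prop}

\begin{proof}
We first construct $\alpha_i\in\Gamma$ and $s_i\in\cO$ such that all the elements $\beta_{ik}:=\gamma_{ik}+s_i$ lie in $\Gamma$, and all the pairs
\begin{equation}\label{ratios}
\Bigl(\frac{\alpha_i}{\alpha_{i-1}},\ \frac{\beta_{ik}}{\beta_{i-1,k}}\Bigr)\qquad(1\leq i\leq M,\ \ 1\leq k\leq N)
\end{equation}
are attainable. Start with $\alpha_0=ch$ and $s_0=0$. Given $\alpha_{i-1}$ and $s_{i-1}$, apply Lemma~\ref{approx} to each of the $N$ elements $\gamma_{ik}/\beta_{i-1,k}$, with $s=s_i/\beta_{i-1,k}$ and $\alpha=\alpha_i/\alpha_{i-1}$. By Lemma~\ref{small}(a) and (b), we can choose first one $s_i$, and then one $\alpha_i$, which work for all $k$. The pairs \eqref{ratios} are then attainable, and in particular $\beta_{ik}\in\Gamma$.

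Now set
$$
\varepsilon_{0k}:=\alpha_0+\beta_{0k}t,\qquad
\varepsilon_{ik}:=\frac{\alpha_i+\beta_{ik}t}{\alpha_{i-1}+\beta_{i-1,k}t}\quad(i\geq1).
$$
For all small $t$, the element $\varepsilon_{0k}$ is a unit and equals $c\,(h\oplus w)$ with $w=\beta_{0k}t/(c\lambda)\in\cU^*$, so it lies in $\cE$. For $i\geq1$ we have $\varepsilon_{ik}=(\alpha+\beta t')/(1+t')$, where $(\alpha,\beta)$ is the pair \eqref{ratios} and $t'=\beta_{i-1,k}t/\alpha_{i-1}$. So $\varepsilon_{ik}\in\cE$ for all small $t$. Choose one $t\in\Gamma$ satisfying these finitely many conditions. The products telescope:
\[
\varepsilon_{0k}\cdots\varepsilon_{ik}=\alpha_i+\beta_{ik}t=(\alpha_i+s_it)+t\gamma_{ik}.\qedhere
\]
\end{proof}

\section{Links with prescribed differences}\label{s:realization}

We keep the notation of Section~\ref{s:slopes}. Let $\Lambda\subseteq\cO$ be the set of finite sums of elements of $\Gamma$. Since $-1\in\Gamma$, this is a ring. By Lemma~\ref{Gamma} and \eqref{zeta}, it contains $c$, $\kappa$ and $R=\Z[\lambda^{\pm1},\zeta^2]$. We have $0=1+(-1)$, and $\gamma=\lambda\gamma+h\gamma$ for $\gamma\in\Gamma$. So each element of $\Lambda$ is a sum of exactly $\ell$ elements of $\Gamma$, for every large enough $\ell$.

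\subsection{The construction}

\begin{thm}\label{construction}
Let $m\geq0$, and let $p_k=\sum_{j=0}^m p_{jk}\,x^{m-j}$ with $p_{jk}\in\Lambda$, for $1\leq k\leq N$. There exist links $L_1,\ldots,L_N$, an element $G\in\cO$ and a unit $F$ such that
$$
\Psi(L_k)=G+Fp_k\qquad\text{for all }k.
$$
If $\cT=\cT_0$, then $F\in\Q(q,a)$, and each $L_k$ has $m+1$ components and all linking numbers zero.
\end{thm}

\begin{proof}
Choose $\ell\geq1$ such that each of the elements $(-c\zeta^2)^{m-j}p_{jk}$ of $\Lambda$ is a sum of exactly $\ell$ elements of $\Gamma$, and set $M=(m+1)\ell-1$. Since $\lambda\in\Gamma$, there are $\gamma_{ik}\in\Gamma$, for $0\leq i\leq M$, with
\begin{equation}\label{blocks}
\sum_{i\,:\,\lfloor i/\ell\rfloor=j}\lambda^i\gamma_{ik}=(-c\zeta^2)^{m-j}p_{jk}\qquad(0\leq j\leq m).
\end{equation}
Let $t$, $b_i$ and $\varepsilon_{ik}$ be given by Proposition~\ref{key}, and choose tangles $W_{ik}\in\cT$ with slopes $\varepsilon_{ik}/c$.

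Fix $k$. Starting from $T_{M+1,k}:=\sH$, define, for $i=M,M-1,\ldots,0$,
$$
T_{ik}:=\begin{cases}
O_0\star\bigl(W_{ik}\star(C_1\oplus T_{i+1,k})\bigr)&\text{if }i\in\{\ell,2\ell,\ldots,m\ell\},\\
W_{ik}\star(C_1\oplus T_{i+1,k})&\text{otherwise.}
\end{cases}
$$
These tangles belong to $\cT_1$. Let $u_{ik}$ be the slope of $T_{ik}$. By Proposition~\ref{rules}, $u_{ik}$ equals $c\xi_0\,\varepsilon_{ik}(h+\lambda u_{i+1,k})$ in the first case and $\varepsilon_{ik}(h+\lambda u_{i+1,k})$ in the second. Since $u_{M+1,k}=0$, we obtain
$$
u_{0k}=h\sum_{i=0}^M\lambda^i\,\varepsilon_{0k}\cdots\varepsilon_{ik}\,(c\xi_0)^{\lfloor i/\ell\rfloor}
=b+ht\sum_{i=0}^M\lambda^i\gamma_{ik}\,(c\xi_0)^{\lfloor i/\ell\rfloor},
$$
where $b:=h\sum_i\lambda^ib_i(c\xi_0)^{\lfloor i/\ell\rfloor}$ does not depend on $k$. By \eqref{xi} and \eqref{blocks},
\begin{equation}\label{u0}
u_{0k}=b+ht\,(-c\zeta^2)^m\,x^{-m}p_k.
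\end{equation}
The weight of $T_{0k}$ is $(\mu x)^m\prod_i\omega(W_{ik})$.

It remains to turn the slope into a weight, and to remove the dependence on $k$ of the last product. Let $Z_k$ be the $\oplus$-sum, in any order, of $T_{0k}\circ C_1$ and of all the tangles $W_{il}$ with $l\neq k$. Set $L_k:=\Den(Z_k)$ and $\Omega:=\prod_{i,l}\omega(W_{il})$, where the product is over all $i$ and all $l$. By Proposition~\ref{rules},
$$
\Psi(L_k)=\omega(Z_k)=(\mu x)^m\,\Omega\,(1+\kappa hu_{0k}).
$$
By \eqref{u0}, this is $G+Fp_k$ with
$$
G=(\mu x)^m\,\Omega\,(1+\kappa hb),\qquad F=\Omega\,\kappa h^2t\,(-c\mu\zeta^2)^m.
$$
Every factor of $F$ is a unit. If $\cT=\cT_0$, then $\Omega$ and $t$ lie in $\Q(q,a)$, and the only rings of $Z_k$ are those of the $m$ copies of $O_0$ in $T_{0k}$. This gives the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{realization}}
Apply Theorem~\ref{construction} with $\cT=\cT_0$ and $m=n-1$. This is possible because $R\subseteq\Lambda$. Since $\Theta$ is the value of $\Psi$ at $y=1$, we get $\Theta(L_k)-\Theta(L_l)=F(p_k-p_l)$. The factor $F\in\Q(q,a)$ is a unit, so it is defined and non-zero at $a=q^2$.\qed

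\section{Comparison of the invariants}\label{s:comparison}

We now prove the two classification theorems and spell out some of their consequences.

\subsection{Proof of Theorem~\ref{main}}
The condition is necessary by Corollary~\ref{necessary}. For $S=\N$ we may take $L=L'$. If $|S|\leq n-1$, apply Theorem~\ref{realization} to $p_1=\prod_{s\in S}(x-s)$ and $p_2=0$. We obtain $n$-component links $L,L'$ with
$$
\Theta_d(L)-\Theta_d(L')=F\prod_{s\in S}(d-s)\qquad\text{for all }d\in\N.
$$
Hence $S_\Theta(L,L')=S$. Since $F$ is non-zero at $a=q^2$, we also have $S_\theta(L,L')=S$. Finally, all linking numbers of $L$ and $L'$ vanish, so $\Psi(L)$ and $\Psi(L')$ do not involve $y$. By Proposition~\ref{closed}, $\Delta_d=\Theta_d$ on these two links, and $S_\Delta(L,L')=S$.\qed

\subsection{Comparison of the invariants $\Theta_d$ among themselves}
The following are special cases of Theorem~\ref{main}. They hold for the $\Delta_d$ and the $\theta_d$ as well, with $P$ replaced by the Jones polynomial in the latter case.

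\begin{cor}\label{answers}
Let $d\in\N$.
\begin{enumerate}[(a)]
\item There exist $\Theta_d$-equivalent $2$-component links which are distinguished by every $\Theta_{d'}$ with $d'\neq d$. In particular, for $d\geq2$, neither of $\Theta_d$ and $P$ determines the other.
\item For $d\geq2$ and $n\geq3$, there exist $n$-component links which are $P$-equivalent and $\Theta_d$-equivalent, and which are distinguished by every $\Theta_{d'}$ with $d'\neq1,d$.
\item Let $S\subseteq\N$ with $d\notin S$. The invariants $\Theta_s$, $s\in S$, determine $\Theta_d$ on $n$-component links if and only if $|S|\geq n$.
\end{enumerate}
\end{cor}

Thus any $n$ of the invariants $\Theta_d$ determine $\Theta$ on $n$-component links. They are independent of each other in a strong sense, which goes beyond pairs of links.

\begin{cor}
Let $d_1,\ldots,d_n\in\N$ be distinct, and let $\sim_1,\ldots,\sim_n$ be arbitrary equivalence relations on $\{1,\ldots,N\}$. There exist $n$-component links $L_1,\ldots,L_N$ such that, for all $i,k,l$,
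$$
\Theta_{d_i}(L_k)=\Theta_{d_i}(L_l)\iff k\sim_i l.
$$
\end{cor}

\begin{proof}
Let $r_{ik}$ be the least element of the $\sim_i$-class of $k$, and apply Theorem~\ref{realization} to the polynomials $p_k=\sum_ir_{ik}\prod_{j\neq i}(x-d_j)$.
\end{proof}

\begin{rem}\label{correction}
It is stated in \cite[Proposition~8.9]{cjkl} that two $n$-component links which are distinguished by $\Theta$ are distinguished by $\Theta_d$ for every $d\geq n$. By Theorem~\ref{main} with $S=\{d\}$, this fails for all $d\geq n\geq2$. The argument given there shows that the coefficients $(d-1)\cdots(d-k+1)$ in Lickorish's formula are non-zero, but terms with different $k$ may still cancel. The correct statement is that there are at most $n-1$ exceptional values of $d$, and these can be any positive integers.
\end{rem}

\subsection{Proof of Theorem~\ref{joint}}
The conditions are necessary by Corollary~\ref{necessary}. For the converse we take $\cT=\cT_1$, so that the auxiliary tangles may contain rings. Then $\xi_0,\xi_2\in\cU^*\subseteq\Gamma$. By \eqref{xi}, the ring $\Lambda$ contains
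$$
X:=x-1=-\zeta^2\xi_0^{-1}-1\qquad\text{and}\qquad
Y:=(x-1)y^2=\lambda^{-2}\bigl(\lambda\zeta^2\xi_2^{-1}-1-\kappa h_2\bigr).
$$
It also contains $q^4+q^{-4}=(\zeta^2+2)^2-2$. Therefore it contains all the polynomials in the following table, where $s\geq2$ is an integer. The last two columns give the set of all $d\in\N$ such that the polynomial vanishes at the indicated point. They are found by noting that $X=Y=d-1$ at the first point, while $X=d-1$ and $Y=q^{-4}(d-1)$ at the second.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}
\hline
\text{polynomial}&(x,y)=(d,1)&(x,y)=(d,q^{-2})\\\hline
X&\{1\}&\{1\}\\\hline
Y-(s-1)&\{s\}&\emptyset\\\hline
\bigl(Y-q^4(s-1)\bigr)\bigl(Y-q^{-4}(s-1)\bigr)&\emptyset&\{s\}\\\hline
Y-X&\N&\{1\}\\\hline
(Y-q^4X)(Y-q^{-4}X)&\{1\}&\N\\\hline
\end{array}
$$
Every pair $(S,S')$ satisfying the conditions of the theorem is a finite componentwise union, possibly empty, of pairs of sets from this table. Let $p\in\Lambda$ be the product of the corresponding polynomials. Theorem~\ref{construction}, with $m=0$, $p_1=p$ and $p_2=0$, gives links $L,L'$ and a unit $F$ with
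$$
\Psi(L)-\Psi(L')=Fp.
$$
A unit is defined and non-zero at $(x,y)=(d,1)$ and at $(x,y)=(d,q^{-2})$, for every $d\in\N$. By Proposition~\ref{closed}, we conclude that $S_\Theta(L,L')=S$ and $S_\Delta(L,L')=S'$.\qed

\section{Further questions}\label{s:further}

\subsection{Smaller and prime examples}
Every step of the construction is effective, and the number of components in Theorem~\ref{main} is optimal. The number of crossings, however, is very large. Moreover, the last step in the proof of Theorem~\ref{construction} forms connected sums. We do not know whether the links can always be chosen prime, or hyperbolic. It would also be interesting to find the smallest $\Theta_2$-equivalent links with different Homflypt polynomials.

\subsection{Infinite families}
Theorem~\ref{realization}, applied to $p_k=k\prod_{s\in S}(x-s)$, gives arbitrarily many links any two of which satisfy $S_\Theta(L_k,L_l)=S$. It does not give infinitely many, since Lemma~\ref{small}(a) applies to finitely many conditions only. In view of Kanenobu's infinite families \cite{ka}, one may ask whether an infinite family exists for every finite set $S$.

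\subsection{The number of components in Theorem~\ref{joint}}
Our proof of Theorem~\ref{joint} does not control the number of components. What is the least number needed for a given pair $(S,S')$?

\begin{thebibliography}{99}
\bibitem{cjkl} M.~Chlouveraki, J.~Juyumaya, K.~Karvounis, S.~Lambropoulou, \emph{Identifying the invariants for classical knots and links from the Yokonuma--Hecke algebras}, with an appendix by W.~B.~R.~Lickorish, arXiv:1505.06666. (Statements are cited from the arXiv version.)
\end{thebibliography}

\end{document}
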